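\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Cosmetic surgeries in homology spheres]{A finiteness theorem for purely cosmetic surgeries in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a knot of genus $g>0$ in an arbitrary integral homology sphere $Y$ has purely cosmetic surgeries, then the coefficients of its Alexander polynomial are bounded by $c(Y)g^5$. Thus, for fixed $Y$ and $g$, the cosmetic surgery conjecture holds outside finitely many Alexander polynomials. The main step works in every closed oriented $3$-manifold: a null-homologous knot with large enough instanton knot homology has pairwise distinct $1/n$-surgeries. For knots concordant to the unknot in any homology sphere, we prove the conjecture except when the genus is two and the Alexander polynomial is trivial.
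\end{abstract}

\maketitle

Let $K$ be a null-homologous knot in a closed, connected, oriented $3$-manifold $Y$, and write $Y_r(K)$ for the result of surgery with slope $r\in\Q\cup\{\infty\}$. Distinct slopes $r,r'$ form a \emph{purely cosmetic pair} if $Y_r(K)\cong Y_{r'}(K)$, where $\cong$ stands for orientation-preserving homeomorphism. In an integral homology sphere, Gordon's conjecture \cite{go} takes the following form.

\begin{conjecture}[Cosmetic surgery conjecture]\label{conj}
A knot in an integral homology sphere has no purely cosmetic pair unless it bounds a disk.
\end{conjecture}

For $Y=S^3$, Ni--Wu \cite{nw} and Hanselman \cite{ha} reduced the problem to the pairs $\pm2$ and $\pm1/n$. Ito \cite{it} deduced that each braid index contains at most finitely many counterexamples. Daemi, Lidman and Miller Eismeier \cite{dlm} excluded $\pm1/n$ and showed that a counterexample has genus two and trivial Alexander polynomial. A proof for the remaining pair $\pm2$ has been given in the recent preprint \cite{oa}, which we do not use.

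Much less is known in other manifolds. Boyer and Lines \cite{bl} showed that a knot with a purely cosmetic pair in any homology sphere has $\Delta_K''(1)=0$. Heegaard Floer constraints beyond $S^3$ appear in \cite{ga,du}, and the slopes for a given hyperbolic knot are bounded in \cite{fps}. The arguments of \cite{ha,dlm}, however, rely on the ambient manifold having the smallest possible Floer homology.

We show that the Floer homology of the ambient manifold can be treated as a bounded error. Let $g(K)$ denote the genus, and let $\|\Delta_K\|$ be the sum of the absolute values of the coefficients of the symmetrized Alexander polynomial.

\begin{theorem}\label{thm:main}
For every integral homology sphere $Y$ there is a constant $c(Y)$ such that a non-trivial knot $K\subset Y$ with $\|\Delta_K\|>c(Y)\,g(K)^5$ has no purely cosmetic pair. In particular, for each $g$, only finitely many polynomials occur as Alexander polynomials of genus $g$ knots in $Y$ with purely cosmetic surgeries.
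\end{theorem}

By comparison, the Boyer--Lines condition leaves a $(g-1)$-parameter family of polynomials. Theorem \ref{thm:main} combines the next two results, which also constrain knots with trivial Alexander polynomial. Here $KHI$ is instanton knot homology \cite{km1}, and Heegaard Floer groups have coefficients in $\F=\Z/2$.

\begin{theorem}\label{thm:inst}
For every closed, connected, oriented $3$-manifold $Y$ there is a constant $c_1(Y)$ with the following property. If $K\subset Y$ is null-homologous and $\dim KHI(Y,K)>c_1(Y)$, then the oriented manifolds $Y_{1/n}(K)$, $n\in\Z$, are pairwise distinct.
\end{theorem}

\begin{theorem}\label{thm:hf}
For every integral homology sphere $Y$ there is a constant $c_2(Y)$ with the following property. If a knot $K\subset Y$ of genus $g>0$ has a purely cosmetic pair $\{p/q,p/q'\}$ with $p\geq2$, then $\|\Delta_K\|\leq c_2(Y)g^5$. If the pair is not $\{2,-2\}$, then also $\dim\HFK(Y,K)\leq c_2(Y)g^5$.
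\end{theorem}

Two ideas are borrowed. From \cite{dlm} we take the observation that the null-homotopy in a surgery triangle lowers the degree-shifted Chern--Simons filtration. Outside $S^3$ this homotopy need not be a chain map. We show that it still confines the filtration to an interval depending only on $Y$, and bounds the number of classes in each subinterval. From \cite{ha} we take the idea of summing the gradings of all Heegaard Floer generators. We carry this out with errors that are uniform in the slopes.

\medskip

We begin with the instanton argument. For a closed oriented $3$-manifold $N$, let $C(N)$ be Floer's instanton complex over $\F$ of $N\#T^3$, for the admissible bundle whose $w_2$ is dual to a circle factor of $T^3$. It has a finite basis, given by the critical points of a perturbed Chern--Simons functional. Its homology $I(N)$ consists of two copies of the framed instanton homology $I^\#(N;\F)$ \cite{sc}. All cobordisms are tacitly summed with $T^3\times[0,1]$ along a path.

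Given a basis element $\alpha$, extend the adjoint bundle over a $4$-manifold $X$ bounded by $N\#T^3$, and choose a connection $A$ on it that is asymptotic to $\alpha$. The \emph{level} of $\alpha$ is
\[ \ell(\alpha)=\ind(A)-8\kappa(A)+\tfrac32(\chi(X)+\sigma(X)). \]
Here $\ind$ is the index of the linearized instanton equation, and $\kappa$ is the Chern--Weil integral, normalized to equal $c_2$ for $SU(2)$-bundles on closed manifolds. The right side is additive under gluing and vanishes on closed manifolds, so it does not depend on $(X,A)$. This is the admissible version of $8(\mathrm{CS}-\gr/8)$ from \cite{dlm}. For a connection $A$ from $\alpha$ to $\beta$ on a cobordism $W$, additivity gives
\begin{equation}\label{eq:level}
\ell(\beta)-\ell(\alpha)=\ind(A)-8\kappa(A)+\tfrac32(\chi(W)+\sigma(W)).
\end{equation}
The level of a chain is the largest level of a basis element occurring in it, with $\ell(0)=-\infty$. The level of a homology class is the least level of a cycle representing it. A linear map $f$ has \emph{shift at most $c$} if $\ell(fx)\leq\ell(x)+c$ for all $x$.

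An unperturbed instanton has $\kappa\geq0$. For a perturbed one this holds up to a sum of errors, one for each perturbation $h$ in use, and each error tends to zero with $h$. Indeed, on a cylinder $\kappa$ is the drop of $\mathrm{CS}$, while $\mathrm{CS}+h$ decreases. Elsewhere the self-dual curvature is supported in fixed compact regions, where it is bounded by the size of the perturbations. As in \cite{km2}, we cut off the perturbation of a $3$-manifold inside a collar, so that its error does not depend on the cobordism. Thus \eqref{eq:level} implies:
\begin{quote}
$(*)$ If $\chi(W)+\sigma(W)=0$, the map that counts instantons of index $-j$ over a $j$-parameter family on $W$ has shift at most $-j$, up to the perturbation errors.
\end{quote}

Now let $K\subset Y$ be null-homologous, with Seifert surface $S$, and put $C_k=C(Y_{1/k}(K))$, so that $C_0=C(Y)$. Attaching a $(-1)$-framed $2$-handle along a copy of $\partial S$ gives a cobordism $W_k$ from $Y_{1/k}(K)$ to $Y_{1/(k-1)}(K)$, with $\chi=1$ and $\sigma=-1$. It induces two chain maps $a_k,b_k\colon C_k\to C_{k-1}$. The first uses the trivial bundle on $W_k$, and the second uses the bundle whose $w_2$ is dual to the capped-off surface $S$.

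Call a square of chain maps, together with a homotopy between its two composites, \emph{exact} if its total complex is acyclic. Equivalently, the induced map between the cones of the horizontal arrows is a quasi-isomorphism, and the same is true with ``vertical'' in place of ``horizontal''. We use the distance-two surgery triangle in the following form.

\begin{theorem}[Culler--Daemi--Xie \cite{cdx}]\label{thm:cdx}
For each $k$ the square
\[ \begin{CD} C_{k+1} @>{a_{k+1}}>> C_k\\ @V{b_{k+1}}VV @VV{b_k}V\\ C_k @>{a_k}>> C_{k-1}\end{CD} \]
is exact. Its homotopy $H_k$ counts instantons of index $-1$ over a one-parameter family of metrics on $W_{k+1}\cup W_k$.
\end{theorem}

This is the case $N=2$ of their exact polygon; \cite{dlm} proves the analogue for trivial bundles. The family runs from a metric broken along $Y_{1/k}(K)$ to one broken along the $\mathbb{RP}^3$ around a $(-2)$-sphere. The two bundles involved are odd on this sphere and differ by its class. We have used $S$ to trivialize the bundles on the surgered manifolds. Changing the auxiliary data on $W_k$ changes $a_k$ and $b_k$ by homotopies covered by $(*)$, which can be absorbed into the maps $H_j$. So we may use the same chain maps in adjacent squares.

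\begin{lemma}\label{lem:square}
For $n\geq1$, let $a_+,b_+\colon C_n\to C_0$ and $a_-,b_-\colon C_0\to C_{-n}$ be the composites of the maps $a_k$ and of the maps $b_k$. There is a homotopy $G$ between $b_-a_+$ and $a_-b_+$ that makes these four maps an exact square. For any $\delta>0$, if the perturbations are small enough, then $a_\pm,b_\pm$ have shift at most $\delta$ and $G$ has shift at most $-1+\delta$. The auxiliary data on $Y$ can be chosen to depend on $\delta$ alone, and not on $K$ or $n$.
\end{lemma}

\begin{proof}
Form the grid with $C_{n-i-j}$ at the vertex $(i,j)$ for $0\leq i,j\leq n$, with horizontal maps $a_k$ and vertical maps $b_k$. Each small square is exact by Theorem \ref{thm:cdx}. Pasting two squares along an edge composes the induced maps of cones, so it preserves exactness. Hence the outer square is exact. Its homotopy $G$ is a sum of composites, each with exactly one factor $H_k$.

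The shifts now follow from $(*)$. In each composite, the perturbation on $Y$ enters at most two factors. Choose it first, so that it contributes at most $\delta/2$ in total, and choose all other perturbations afterwards.
\end{proof}

The next lemma is the key point.

\begin{lemma}\label{lem:count}
Let $P$ and $D$ be finite-dimensional complexes over $\F$ whose basis elements carry levels, with $|\ell|\leq L$ on the basis of $D$. Let $f\colon P\to D$ and $f'\colon D\to P$ be chain maps of shift at most $\frac14$, and let $G$ be a null-homotopy of $f'f$ of shift at most $-\frac12$. If $(f,G)\colon P\to\Cone(f')$ is a quasi-isomorphism, then
\[ \dim H(P)\leq(4L+2)\dim D. \]
\end{lemma}

\begin{proof}
We may assume $H(P)\neq0$. Injectivity and surjectivity of $(f,G)_*$ give, respectively:
\begin{itemize}
\item[(i)] If $x$ is a cycle with $fx=0$ and $[x]\neq0$, then $Gx$ is a cycle and $[Gx]\neq0$.
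\item[(ii)] Every class in $H(P)$ has a representative $Gx+f'w$, where $w\in D$ and $x$ is a cycle. We may take $x$ of least level in its class.
\end{itemize}
Let $t_+$ and $t_-$ be the largest and smallest levels of non-zero classes. By (ii), $t_+\leq\max\{t_+-\frac12,L+\frac14\}$, so $t_+\leq L+\frac14$.

Suppose that $t_-<-L-\frac14$, and let $x$ be a cycle of level $t_-$ with $[x]\neq0$. Then $\ell(fx)<-L$, so $fx=0$. By (i), $[Gx]$ is a non-zero class of level less than $t_-$, which is absurd. Hence $t_-\geq-L-\frac14$.

Let $F_t\subset H(P)$ be the subspace of classes of level at most $t$, and lift it isomorphically to a space of cycles of level at most $t$. The kernel of $f$ on this space has codimension at most $\dim D$. By (i), $G$ embeds that kernel in $F_{t-1/2}$. Therefore
\[ \dim F_t-\dim F_{t-1/2}\leq\dim D. \]
Starting from $t=L+\frac14$ and applying this $\lfloor4L\rfloor+2$ times proves the lemma.
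\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Put $\nu_k=\dim H(C_k)$. Bhat's exact triangle \cite[Theorem 1.1]{bh} relates $I^\#(Y_{-1}(K))$, $I^\#(Y_1(K))$ and the unreduced singular homology $I^\#(Y,K)$. Moreover,
\[ \dim I^\#(Y,K;\F)=2\dim I^\natural(Y,K;\F)\geq2\dim KHI(Y,K) \]
by \cite[Lemma 7.7]{km3} and \cite[Proposition 1.4]{km2}; see also \cite{bly}. Hence $\dim KHI(Y,K)\leq\nu_1+\nu_{-1}$. It suffices to bound $\nu_{\pm1}$ in terms of $Y$, assuming that $Y_{1/m}(K)\cong Y_{1/n}(K)$ with $m\neq n$. Theorem \ref{thm:cdx} gives $2\nu_k\leq\nu_{k-1}+\nu_{k+1}$, so $\nu_k$ is convex in $k$. Lemma \ref{lem:square} gives $|\nu_k-\nu_{-k}|\leq2\nu_0$.

Suppose first that $|m|<|n|$. We take $n>0$, the other sign being symmetric. Then $\nu_n=\nu_m\leq\nu_{|m|}+2\nu_0$, so convexity gives
\[ \nu_1-\nu_0\leq\frac{\nu_n-\nu_{|m|}}{n-|m|}\leq2\nu_0. \]
Thus $\nu_1\leq3\nu_0$ and $\nu_{-1}\leq5\nu_0$.

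Now suppose that $m=-n$ with $n>0$. Apply Lemma \ref{lem:square} with $\delta=\frac14$. This fixes the complex $C(Y)$, and a bound $L$ for the absolute values of its levels, independently of $K$ and $n$. Choose the auxiliary data on $Y_{\pm1/n}(K)$ to correspond under a diffeomorphism, so that $C_n=C_{-n}$ as complexes with levels. Lemma \ref{lem:count} applies with $D=C(Y)\oplus C(Y)$, $f=(a_+,b_+)$ and $f'=b_-+a_-$. Together with convexity it gives
\[ \nu_{\pm1}\leq\nu_n\leq(8L+4)\dim C(Y). \qedhere \]
\end{proof}

We turn to Theorem \ref{thm:hf}. From now on $Y$ is an integral homology sphere, $K$ has genus $g\geq1$, and constants implied by $O(\cdot)$ depend only on $Y$. Let $\CC$ be a reduced model of $CFK^\infty(Y,K)$. Its top Alexander grading is $g$ \cite{ni1}. Put
\[ A_s=H_*(\CC\{\max(i,j-s)=0\}),\qquad B=\HF(Y),\qquad R=\dim B, \]
and let $v_s,h_s\colon A_s\to B$ be the usual maps, of degrees $0$ and $-2s$. For $s\geq g$ the maps $v_s$ and $h_{-s}$ are isomorphisms, and for $s>g$ the maps $h_s$ and $v_{-s}$ vanish.

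For coprime $p,q>0$, the surgery formula \cite{os2} identifies $\HF(Y_{\pm p/q}(K))$ with the homology of the cone of
\begin{equation}\label{eq:cone}
\bigoplus_{t\in\Z}(t,A_{\lfloor t/q\rfloor})\to\bigoplus_{t\in\Z}(t,B),\qquad(t,a)\mapsto(t,va)+(t\pm p,ha).
\end{equation}
The terms with $t\equiv i\pmod p$ compute the summand $\HF(Y_{\pm p/q}(K),i)$, for an affine labelling of the $\mathrm{Spin}^c$ structures by $\Z/p$.

We shall need the absolute gradings. Let $d(p,q,i)$ be the correction terms of $p/q$-surgery on the unknot in $S^3$, with $i$ read modulo $p$, and abbreviate them to $d_i$. Define
\[ \varphi(t)=\frac{(2t+1-p-q)^2}{4pq}-\frac14-d(q,p,t)\qquad(t\in\Z). \]
Then $\varphi(t)=d_t$ for $0\leq t<p+q$, and $\sum_id_i=p\,\mathbf s(q,p)$, where $\mathbf s$ is the Dedekind sum; see \cite[Proposition 4.8]{os1} and \cite{nw}. It follows that
\begin{equation}\label{eq:diff}
\varphi(t+p)-\varphi(t)=2\lfloor t/q\rfloor,\qquad d_{i+q}-d_i=\frac{2i+1-p}{p}\quad(0\leq i<p).
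\end{equation}
For the first identity, note that the difference of its two sides is $q$-periodic and vanishes for $0\leq t<q$. That identity shows that $\varphi(t)\geq d_t$ for all $t$. The grading shifts in \eqref{eq:cone} do not depend on the knot and are fixed by the case of the unknot \cite[Section 7.2]{os2}, \cite{ga}. They are therefore as follows:
\begin{equation}\label{eq:gr}
\begin{array}{c|cc}
\text{slope}&\gr(t,a)&\gr(t,b)\\ \hline
p/q&\gr(a)+\varphi(t)&\gr(b)+\varphi(t)-1\\
-p/q&\gr(a)-\varphi(t+p)+1&\gr(b)-\varphi(t+p).
\end{array}
\end{equation}

Let $Z_s=\ker v_s\cap\ker h_s$ and $z_s=\dim Z_s$. Let $e_s$ be the dimension of the homology of the cone of $v_s+uh_s$ over the field $\F(u)$. Then
\begin{equation}\label{eq:ze}
\dim A_s\leq z_s+2R,\qquad z_s\leq e_s\leq z_s+3R,\qquad z_s=e_s=0\ \text{ for }|s|\geq g.
\end{equation}
For any integer $n>0$ and any $i\in\Z/p$, put $f_n(i)=\sum_{t\equiv i}e_{\lfloor t/n\rfloor}$.

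\begin{lemma}\label{lem:rank}
For either sign, $|\dim\HF(Y_{\pm p/q}(K),i)-f_q(i)|\leq15gR$.
\end{lemma}

\begin{proof}
Divide the terms of \eqref{eq:cone} with $t\equiv i$ into blocks according to $s=\lfloor t/q\rfloor$. Use one block for each $s$ with $|s|\leq g$, one for all $s>g$, and one for all $s<-g$. Delete the arrows between different blocks. At most $2g+2$ of them are non-zero, each of rank at most $R$, so the dimension of the homology changes by at most $2R(2g+2)$. The two infinite blocks have homology of dimensions $0$ and $R$.

A block with $N$ copies of $A_s$ is the cone of $v_s+uh_s$ over $\F[u]/(u^N)$. Let $u^{k_1},\ldots,u^{k_\rho}$ be the non-zero entries of the Smith normal form of $v_s+uh_s$ over $\F[[u]]$. Some $\rho\times\rho$ minor is a non-zero polynomial of degree at most $\rho$, so $\sum k_j\leq\rho\leq R$. The homology of the block has dimension $Ne_s+2\sum\min(k_j,N)$, which is within $2R$ of $Ne_s$. The total error is at most $(8g+7)R$.
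\end{proof}

\begin{lemma}\label{lem:unequal}
Suppose that $Y_{\pm p/q}(K)\cong Y_{\pm p/q'}(K)$ for some choice of the two signs, with $q,q'>0$ and $q\neq q'$. Then $\sum_sz_s\leq120Rg^4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank} there is a permutation $\pi$ of $\Z/p$ with $|f_q(i)-f_{q'}(\pi i)|\leq30gR$ for all $i$. The function $t\mapsto e_{\lfloor t/n\rfloor}$ jumps only at the points $t=sn$ with $-g<s\leq g$, and the sizes of these jumps do not depend on $n$. Hence $f_n$ takes at most $2g$ values. Also, $f_n$ and $f_{n+1}$ differ in at most $\sum_{-g<s\leq g}|s|=g^2$ places.

Order the at most $4g$ values of $f_q$ and $f_{q'}$, and cut them into clusters at each gap longer than $30gR$. For such a value $x$, let $\psi(x)$ be its distance from the least element of its cluster. Set $\psi=0$ on all other integers. Then $0\leq\psi\leq120Rg^2$. Since $f_q(i)$ and $f_{q'}(\pi i)$ lie in the same cluster,
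\[ f_q(i)-f_{q'}(\pi i)=\psi(f_q(i))-\psi(f_{q'}(\pi i)). \]
Put $\Psi(n)=\sum_i\psi(f_n(i))$. Summing over $i$ gives $(q-q')\sum_se_s=\Psi(q)-\Psi(q')$. But $|\Psi(n+1)-\Psi(n)|\leq120Rg^4$ for every $n$. Thus $\sum z_s\leq\sum e_s\leq120Rg^4$.
\end{proof}

For opposite slopes we prove two inequalities, one from ranks and one from gradings.

\begin{lemma}\label{lem:opposite}
Suppose that $Y_{p/q}(K)\cong Y_{-p/q}(K)$ with $p\geq2$ and $q>0$. Then
\begin{align}
z_0-\sum_{s\neq0}z_s&\leq O(g),\label{eq:I}\\
\sum_sz_s\Bigl(\frac{2q^2s^2}{p}+\frac{p^2-1}{3p}-q\Bigr)&\leq O(g^4(p+q)).\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
The total Casson--Gordon invariant of $Y_{\pm p/q}(K)$ is $\mp4p\,\mathbf s(q,p)$ plus a term depending only on $K$ and $p$ \cite{bl}. Hence $\mathbf s(q,p)=0$ and $\sum_id_i=0$.

The homeomorphism induces an affine permutation $\pi(i)=\mu i+\mu_0$ of $\Z/p$. By \eqref{eq:gr}, $d_i\equiv-d_{\pi i}$ modulo $\Z$. Let $r\in\{1,\ldots,p-1\}$ be the residue of $q$, and let $\Lambda=\{0,\ldots,r-1\}\subset\Z/p$. We claim that $\pi(\Lambda)\neq\Lambda$.

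If $p=2$, then $\{d_0,d_1\}=\{\pm\frac14\}$, so $\pi$ exchanges the two labels. Let $p\geq3$. Since $\mathbf s(\pm1,p)\neq0$, we have $2\leq r\leq p-2$, and so $p\geq5$. Take $|\mu|\leq p/2$. If $\pi(\Lambda)=\Lambda$, then
\[ \min\{|\mu|,r,p-r\}=|\Lambda\setminus(\Lambda+\mu)|=|\Lambda\setminus(\Lambda+1)|=1, \]
so $\mu=\pm1$. By \eqref{eq:diff}, $d_{i+q}-2d_i+d_{i-q}\equiv2q/p$ modulo $\Z$ for all $i$. The relation $d_i\equiv-d_{\pm i+\mu_0}$ then gives $2q/p\equiv-2q/p$, so $p$ divides $4$. This contradiction proves the claim.

Let $N_s(i)$ be the number of $t\equiv i$ with $\lfloor t/q\rfloor=s$, so that $f_q(i)=\sum_se_sN_s(i)$. Each $N_s(i)$ equals $\lfloor q/p\rfloor$ or $\lfloor q/p\rfloor+1$, and $N_0$ takes the larger value exactly on $\Lambda$. Choose $i\in\Lambda$ with $\pi i\notin\Lambda$. By Lemma \ref{lem:rank},
\[ e_0-\sum_{s\neq0}e_s\leq f_q(i)-f_q(\pi i)\leq30gR. \]
With \eqref{eq:ze}, this proves \eqref{eq:I}.

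For \eqref{eq:II}, split off the graded subspaces $Z_s$ from \eqref{eq:cone}:
\begin{equation}\label{eq:split}
\HF(Y_{\pm p/q}(K),i)\cong E_i^\pm\oplus\bigoplus_{t\equiv i}(t,Z_{\lfloor t/q\rfloor}).
\end{equation}
Here $E_i^\pm$ is the homology of the same cone with each $A_s$ replaced by $A_s/Z_s$. For a graded space $V$, let $\Theta(V)$ be the sum of the degrees of a homogeneous basis. The two surgeries have the same $\Theta(\HF)$, so \eqref{eq:gr} gives
\begin{equation}\label{eq:sum}
\sum_sz_sD_s=\sum_i\bigl(\Theta(E_i^-)-\Theta(E_i^+)\bigr),
\end{equation}
where $D_s=\sum_{t=sq}^{sq+q-1}\bigl(\varphi(t)+\varphi(t+p)-1\bigr)$. From the definition of $\varphi$,
\begin{equation}\label{eq:block}
\begin{split}
\sum_{t=sq}^{sq+q-1}\varphi(t)&=\frac{(2qs-p)^2}{4p}+\frac{q^2-1}{12p}-\frac q4-q\,\mathbf s(p,q)\\
&=\frac{q^2s^2}{p}-qs+\frac{p^2-1}{6p}.
\end{split}
\end{equation}
The second equality uses $\mathbf s(q,p)=0$ and the reciprocity law $\mathbf s(p,q)+\mathbf s(q,p)=\frac{p^2+q^2+1}{12pq}-\frac14$. By \eqref{eq:diff} and \eqref{eq:block}, $D_s$ is the coefficient of $z_s$ in \eqref{eq:II}.

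It remains to bound the right side of \eqref{eq:sum} from above. Let $M$ bound the absolute values of the degrees in $B$. The map $(v_s,h_s)$ is injective on $A_s/Z_s$, and $\varphi(t)\geq d_t$. So by \eqref{eq:gr}, all degrees in $E_i^+$ are at least $d_i-M-1$, and all degrees in $E_i^-$ are at most $-d_i+M+1$. With $m_i=\dim E_i^++\dim E_i^-$, we obtain
\begin{equation}\label{eq:err}
\sum_sz_sD_s\leq(M+1)\sum_im_i-\sum_im_id_i.
\end{equation}
By Lemma \ref{lem:rank} and \eqref{eq:split}, $m_i=2\sum_s(e_s-z_s)N_s(i)+O(g)$. Hence $\sum_im_i=O(g(p+q))$ and $m_i-m_{i-1}=O(g)$. Moreover, $m_i=m_{i-1}$ unless $i\equiv sq$ for some $|s|\leq g+1$, since otherwise the two cones are isomorphic as ungraded complexes.

Define $P\colon\Z\to\Q$ by $P(0)=0$ and $P(t+1)-P(t)=d_t$. It is $p$-periodic because $\sum_id_i=0$. Put $w_s=P((s+1)q)-P(sq)$. By \eqref{eq:block}, $w_0=(p^2-1)/(6p)$. By \eqref{eq:diff}, $w_{s+1}-w_s$ is a sum of consecutive values of a $p$-periodic function with mean zero and absolute value less than one. So $|w_{s+1}-w_s|\leq p$, and $P(sq)=O(g^2p)$ for $|s|\leq g+1$. Summation by parts gives
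\[ \sum_im_id_i=\sum_i(m_{i-1}-m_i)P(i)=O(g^4p). \]
Now \eqref{eq:II} follows from \eqref{eq:err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hf}]
We first relate the numbers $z_s$ to knot Floer homology. For $s\geq-1$, let $Q_s$ be the quotient $\CC\{i\leq0\}/\CC\{i\leq0,j\leq s\}$, and let $\beta_s=\dim H_*(Q_s)$. This complex is zero for $s\geq g$, and $U^{g+1}$ always annihilates it. The cone of $U$ on $Q_s$ has the same homology as the cone of $v_s$. Hence $H_*(Q_s)$ has at most $\frac12(\dim A_s+R)$ cyclic summands, and
\begin{equation}\label{eq:Q}
\beta_s\leq g(z_s+3R).
\end{equation}
The kernel of $Q_{s-1}\to Q_s$ is $\CC\{i\leq0,j=s\}$, and its quotient by $U\CC\{i\leq0,j=s+1\}$ computes $\HFK(Y,K,s)$. Thus $\dim\HFK(Y,K,\pm s)\leq\beta_{s-1}+2\beta_s+\beta_{s+1}$ for $s\geq0$. Consequently, a bound $\sum z_s=O(g^4)$ implies
\[ \|\Delta_K\|\leq\dim\HFK(Y,K)=O(g^5). \]

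If the slopes are not opposite, Lemma \ref{lem:unequal} provides this bound. Suppose that they are $\pm p/q$ with $q>0$. Adding $q^2$ times \eqref{eq:I} to $p$ times \eqref{eq:II} gives
\begin{equation}\label{eq:key}
\Bigl(\bigl(q-\tfrac p2\bigr)^2+\frac{p^2-4}{12}\Bigr)\sum_sz_s+2q^2\sum_{|s|\geq2}(s^2-1)z_s\leq O(g^4(p^2+q^2)).
\end{equation}
Unless $(p,q)=(2,1)$, the first coefficient is at least a universal positive multiple of $p^2+q^2$. So again $\sum z_s=O(g^4)$.

Finally, let $(p,q)=(2,1)$. Write $\Delta_K(x)=1+(x-2+x^{-1})\sum_sT_{|s|}x^s$. The torsion coefficient $T_s$ is the Euler characteristic of $Q_s$. By \eqref{eq:Q} and \eqref{eq:key}, the quantity $\tau=\sum_{s\geq2}s^2|T_s|$ is $O(g^5)$.

To control $T_0$ and $T_1$ we use the Casson--Walker invariant, following \cite[Section 6]{dlm}. Its surgery formula \cite{bl,wa} gives $\Delta_K''(1)=0$. The unique connected double covers of $Y_{\pm2}(K)$ are the $(\pm1)$-surgeries on the lift $\widetilde K$ of $K$ to the double branched cover. The same formula gives $\Delta_{\widetilde K}''(1)=0$. Since $\Delta_{\widetilde K}(x^2)$ is a non-zero constant multiple of $\Delta_K(x)\Delta_K(-x)$, it follows that $\Delta_K''(-1)=0$. These two equations say that $T_0+2T_1=O(\tau)$ and $T_0-6T_1=O(\tau)$. Therefore
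\begin{equation}\label{eq:two}
\|\Delta_K-1\|=O(\tau),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Comparing first homology, a purely cosmetic pair has the form $\{p/q,p/q'\}$ with $p\geq1$. If $p\geq2$, apply Theorem \ref{thm:hf}. If $p=1$, apply Theorem \ref{thm:inst}, and recall that the graded Euler characteristic of $KHI(Y,K)$ is $\Delta_K$ up to a unit \cite{ly}, so that $\|\Delta_K\|\leq\dim KHI(Y,K)$. The finiteness statement holds because $\Delta_K$ has degree at most $g(K)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not settle Conjecture \ref{conj}, nor does it show that there are only finitely many exceptional knots, since infinitely many knots can share a genus and an Alexander polynomial. For the pair $\pm2$ our method gives no bound on the total Floer rank, because $z_0$ and $z_{\pm1}$ drop out of \eqref{eq:key}.
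\end{remark}

We finish with a class of knots for which all the error terms vanish. Call $K\subset Y$ \emph{slice} if it is smoothly concordant in $Y\times[0,1]$ to an unknot $O$. For these knots, the restrictions found in \cite{ha,dlm} for $S^3$ hold in every homology sphere.

\begin{theorem}\label{thm:slice}
Let $K$ be a non-trivial slice knot in an integral homology sphere $Y$. If $K$ has a purely cosmetic pair, then the pair is $\{2,-2\}$, $g(K)=2$ and $\Delta_K=1$.
\end{theorem}

\begin{proof}
The concordance and its reverse induce filtered maps between the knot complexes of $O$ and $K$, in both directions. They induce isomorphisms on the homology of $\CC\{i=0\}$ and of $\CC\{j=0\}$ \cite{ze}. The map from $O$ shows that $v_s$ and $h_{-s}$ are onto for $s\geq0$. The map to $O$ shows that $h_s$ and $v_{-s}$ vanish for $s>0$, and that $\ker v_0=\ker h_0$.

In particular, for $s\geq0$ the cone of $v_s$ has homology $Z_s$. As $U$ is nilpotent on $Q_s$, it follows that $z_s=0$ exactly when $Q_s$ is acyclic. Since $H_*(Q_{g-1})=\HFK(Y,K,g)$, we get $z_{g-1}\neq0$.

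First consider a pair with $p\geq2$. On each $A_s/Z_s$, the maps $v_s$ and $h_s$ are zero or isomorphisms, exactly as for the unknot. So $E_i^\pm$ in \eqref{eq:split} is a copy of $B$ with its grading shifted by $\pm d_i$. Thus
\[ \dim\HF(Y_{\pm p/q}(K),i)=R+\sum_sz_sN_s(i), \]
and the total dimension is $pR+q\sum z_s$. Hence the slopes are opposite. In the proof of Lemma \ref{lem:opposite}, this exact formula gives \eqref{eq:I} with right side zero. The right side of \eqref{eq:sum} is $-2R\sum d_i=0$, so \eqref{eq:II} and \eqref{eq:key} also hold with right side zero. It follows that $(p,q)=(2,1)$ and that $z_s=0$ for $|s|\geq2$, so $g\leq2$. If $g=1$, then $z_0>0=\sum_{s\neq0}z_s$, contrary to \eqref{eq:I}. Therefore $g=2$, and \eqref{eq:two} gives $\Delta_K=1$.

It remains to exclude $p=1$. For $n\geq1$, surgery along the concordance gives homology cobordisms from $Y$ to $Y_{1/n}(K)$ and from $Y_{-1/n}(K)$ to $Y$. Let $\iota\colon C_0\to C_n$ and $\iota'\colon C_{-n}\to C_0$ be their chain maps. The composite cobordisms that define $a_+\iota$ and $\iota'a_-$ are both $(Y\times[0,1])\#n\overline{\mathbb{CP}}{}^2$, as one sees by moving the $2$-handles along the concordance to the unknotted end. With trivial bundles on the blow-ups and long necks, this cobordism induces the identity chain map, by the gluing argument behind the blow-up formula \cite{dk}. Paths of auxiliary data therefore give maps $\eta,\eta'$ with
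\[ \partial\eta+\eta\partial=1+a_+\iota,\qquad\partial\eta'+\eta'\partial=1+\iota'a_-. \]
By $(*)$, for any $\delta>0$ we may assume that $\iota,\iota'$ have shift at most $\delta$, that $\eta,\eta'$ have shift at most $-1+\delta$, and that the bounds of Lemma \ref{lem:square} hold.

In particular, $a_1$ is onto and $a_0$ is injective on homology. By Theorem \ref{thm:cdx}, the cones of all the maps $a_k$ have homology of the same dimension $\epsilon$. The same theorem shows that if $a_k$ is onto on homology then so is $a_{k+1}$, and that if $a_{k+1}$ is injective on homology then so is $a_k$. Hence
\[ \nu_k=\nu_0+|k|\epsilon. \]

We claim that $\epsilon>0$. Otherwise, Floer's exact triangle \cite{sc} shows that the framed instanton homology of $Y_0(K)$ with its non-trivial bundle vanishes over $\F$, and hence over $\mathbb C$. By the K\"unneth formula and the non-vanishing theorem for irreducible manifolds \cite{km1,bs}, $Y_0(K)$ then contains a non-separating sphere. So its twisted Heegaard Floer homology vanishes \cite{ni2}. That homology is computed by the cones of the maps $v_s+uh_s$ (see \cite{hl}), so every $e_s$ is zero. This contradicts $z_{g-1}\neq0$.

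Thus only a pair $\{1/n,-1/n\}$ is possible. Suppose that it occurs, and identify $C_n=C_{-n}$ as before. Write $V$ for their common homology. Let $V'=\ker(a_+)_*\subset V$ and $V''=V/\operatorname{im}(a_-)_*$, where a coset is given the least level of its elements. The exact square of Lemma \ref{lem:square} gives an isomorphism
\begin{equation}\label{eq:iso}
V'=H_*(\Cone(a_+))\longrightarrow H_*(\Cone(a_-))=V''.
\end{equation}

We claim that it has shift at most $-1+O(\delta)$. Represent $\xi\in V'$ by a cycle $x_0$ of level $\ell(\xi)$. Put
\[ x=x_0+\iota a_+x_0,\quad w=\eta a_+x_0,\quad y=Gx+b_-w,\quad w'=\iota'y+\eta'b_+x. \]
Then $x$ also represents $\xi$, and direct calculation gives $\partial w=a_+x$, $\partial y=a_-b_+x$ and $\partial w'=b_+x$. The map of cones sends $(x,w)$ to $(b_+x,y)$, which is homologous to $(0,y+a_-w')$. Each term of $y+a_-w'$ contains one of $G,\eta,\eta'$, so its level is at most $\ell(\xi)-1+O(\delta)$. This proves the claim.

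For a finite-dimensional vector space with levels, let $\Sigma$ be the least sum of the levels of a basis. Equivalently, it is the sum of the jump points of the filtration, counted with multiplicity. So $\Sigma$ is additive for a subspace and its quotient, and an isomorphism of shift at most $c$ increases it by at most $c$ times the dimension. The isomorphisms $V/V'\to I(Y)\to\operatorname{im}(a_-)_*$ each have shift at most $\delta$. Combining them with \eqref{eq:iso}, we obtain
\begin{align*}
\Sigma(V)&=\Sigma(\operatorname{im}(a_-)_*)+\Sigma(V'')\\
&\leq\Sigma(V/V')+\Sigma(V')-\dim V'+O(\delta)\dim V\\
&=\Sigma(V)-n\epsilon+O(\delta)\,\nu_n.
\end{align*}
For small $\delta$ this contradicts $\epsilon>0$.
\end{proof}

A non-trivial fibered knot in a homology sphere has non-trivial Alexander polynomial, so we obtain the following.

\begin{corollary}
In every integral homology sphere, Conjecture \ref{conj} holds for all slice knots of genus different from two, and for all fibered slice knots.
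\end{corollary}

\end{document}
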